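# A short proof of Nizioł's theorems on geometric syntomic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nizioł proved that the geometric syntomic cohomology of a variety is a derived Hom of effective filtered $\varphi$-modules, and that it lifts, together with its period map, to Banach–Colmez spaces. We give a short proof of both theorems for arbitrary varieties. It uses a projective resolution of length one, an inverse limit along Frobenius, and multiplication by Fontaine's element $t$.

## 1. Introduction

### The theorems

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$, and let $C$ be the completion of $\overline K$. Put $F=W(k)[1/p]$ and $B^+=\bigcap_n\varphi^n(B^+_{\rm cr})$. We write $[A\to B]$ for a homotopy fibre, and $[A]^{\varphi=c}$ for the homotopy fibre of $1-\varphi/c$ on $A$.

A *$\varphi$-module* is a finite free $B^+$-module $D$ with a bijective semilinear map $\varphi$. An *effective filtered $\varphi$-module* is a pair $(D,\Lambda)$, where $D$ is a $\varphi$-module and $\Lambda$ is a $B^+_{\rm dR}$-submodule of full rank in $D_{\rm dR}=D\otimes_{B^+}B^+_{\rm dR}$. These pairs form an exact category $\mathrm{DF}^+$, in which a sequence is exact if it is exact on $D$ and on $\Lambda$. The unit is $\mathbf 1=(B^+,B^+_{\rm dR})$. We write $\mathrm{RHom}_+$ for derived Hom in $\mathrm{DF}^+$, and $H^j_+(M)=H^j\mathrm{RHom}_+(\mathbf 1,M)$.

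Let $X$ be any variety over $\overline K$, not necessarily smooth or proper, and let $r\ge0$. Its Hyodo–Kato and de Rham cohomology give objects of $\mathrm{DF}^+$:
$$H^i_{\rm DF}(X,r)=\bigl((D^i,\varphi/p^r),\,F^rL^i\bigr),\qquad D^i=H^i_{\rm HK}(X)\otimes_{F^{\rm nr}}B^+,\quad L^i=H^i_{\rm dR}(X)\otimes_{\overline K}B^+_{\rm dR}.$$

**Theorem A** ([N, Theorem 1.1]). *There is a canonical object $\mathrm R\Gamma_{\rm DF}(X,r)\in\mathcal D^b(\mathrm{DF}^+)$, with cohomology $H^i_{\rm DF}(X,r)$, and a canonical quasi-isomorphism*
$$\mathrm R\Gamma_{\rm syn}(X,r)\simeq\mathrm{RHom}_+(\mathbf 1,\mathrm R\Gamma_{\rm DF}(X,r)).$$
*Both are functorial in $X$.*

Let $\mathcal{BC}$ be the category of finite dimensional Banach–Colmez spaces.

**Theorem B** ([N, Theorem 1.2]). *There is a canonical object $\mathbb R\Gamma_{\rm syn}(X,r)\in\mathcal D^b(\mathcal{BC})$ with the following properties, all functorial in $X$.*

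1. *Its complex of $C$-points is $\mathrm R\Gamma_{\rm syn}(X,r)$, and $H^i\mathbb R\Gamma_{\rm syn}(X,r)(C)=H^i_{\rm syn}(X,r)$.*
2. *The fundamental exact sequence*
$$\cdots\to L^{i-1}/F^r\to H^i_{\rm syn}(X,r)\to (D^i)^{\varphi=p^r}\to L^i/F^r\to\cdots\tag{1}$$
*and the resulting short exact sequences*
$$0\to H^1_+(H^{i-1}_{\rm DF}(X,r))\to H^i_{\rm syn}(X,r)\to H^0_+(H^i_{\rm DF}(X,r))\to0\tag{2}$$
*lift canonically to $\mathcal{BC}$.*
3. *The period map $\rho_r:\mathrm R\Gamma_{\rm syn}(X,r)\to\mathrm R\Gamma_{\text{ét}}(X,\mathbf Q_p(r))$ lifts canonically to $\mathcal D^b(\mathcal{BC})$. Its image in degree $i$ is the $H^0_+$-term of (2).*
4. *The $H^1_+$-term of (2) is the identity component of $H^i\mathbb R\Gamma_{\rm syn}(X,r)$, and the $H^0_+$-term is its space of connected components.*

### Previous work

Both theorems are due to Nizioł, and hers is the only proof of the full statements that I know.

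For Theorem A she glues three derived categories into a dg category of $p$-adic Hodge complexes and places the Hyodo–Kato and filtered de Rham complexes in it. She computes derived Homs by the method of Déglise–Nizioł [DN], using the Fargues–Fontaine classification of $\varphi$-modules over $B^+$.

For Theorem B she constructs a second complex from Beilinson's Basic Lemma and compares it with the first. She then lifts the comparison isomorphisms to Ind-Banach–Colmez spaces.

Later work concerns analytic varieties. Colmez–Nizioł [CN] lift period maps to a larger category of Vector Spaces, using $(\varphi,\Gamma)$-modules. Bosco [Bo] uses condensed methods to obtain a Banach–Colmez structure on a variant of syntomic cohomology for proper rigid varieties. That variant differs in general from the present theory in degrees above $r$ [Bo, Remark 1.11].

### What is new

The contribution of this paper is the proof, which has three steps.

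1. We replace the lattice $\Lambda$ by the quotient $D_{\rm dR}/\Lambda$. Objects of $\mathrm{DF}^+$ then have projective dimension at most one in an ordinary module category. This replaces the dg gluing and the computation of derived Homs between filtered complexes.
2. In that module category the required complex has an explicit formula:
$$\bigl(\mathrm R\varprojlim\nolimits_\varphi\mathrm R\Gamma_{\rm cr}(X)\longrightarrow\mathrm R\Gamma_{\rm cr}(X)/F^r\bigr).$$
This one complex serves for both theorems. Hyodo–Kato theory enters only through the description of its cohomology groups.
3. We lift the period map as multiplication by $t^{s-r}$ from twist $r$ to a large twist $s$. This also shows that the lifts are the only ones compatible with multiplication by $t$.

The proof does not use the Basic Lemma, Ind-Banach–Colmez spaces, the Fargues–Fontaine curve, or the classification of $\varphi$-modules over $B^+$.

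Several ideas are borrowed. Embedding a derived category fully faithfully in a more flexible one goes back to Beilinson [Be1]. The criterion in Proposition 2 is standard; compare [Po, Corollary A.17]. Raising the twist is familiar from the syntomic proofs of the comparison theorems. The two-term functor $\mathbb S$ in §5 is Nizioł's.

## 2. Background

Everything in this section predates [N]. For completeness, (P2) and (B4) are reproved in §6.

### Period rings [Fo]

An *isocrystal* is a finite dimensional vector space $\Delta$ over $W(\bar k)[1/p]$ with a bijective semilinear $\varphi$. Tensor products with $\Delta$ are taken over this field.

* **(P1)** The ring $B^+_{\rm cr}$ is a Banach algebra in which $A_{\inf}[1/p]$ is dense. Its Frobenius is continuous and injective, and $B^+_{\rm cr}/F^r=B^+_{\rm dR}/t^r$. Frobenius is bijective on $A_{\inf}$ and on $B^+$. We have $t\in B^+$ and $\varphi(t)=pt$.
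* **(P2)** For every isocrystal $\Delta$, the map $1-\varphi$ is surjective on $\Delta\otimes B^+_{\rm cr}$.

### Crystalline and syntomic cohomology [Be2], [NN]

Put $R=\mathrm R\Gamma_{\rm cr}(X)$ and $V=\mathrm R\Gamma_{\text{ét}}(X,\mathbf Q_p)$. Then $R=F^0R$ is a complex of filtered $B^+_{\rm cr}$-modules with a semilinear endomorphism $\varphi$. It is functorial in $X$ in the derived category of such complexes. As usual, homotopy-coherent data of this kind are made strict by taking free resolutions.

Beilinson's period map $\rho_{\rm cr}:R\to V\otimes B^+_{\rm cr}$ is a natural morphism in the same category. His theorems give the following.

* **(B1)** There are $\varphi$-equivariant isomorphisms $H^i(R)\simeq\Delta^i\otimes B^+_{\rm cr}$, where $\Delta^i$ is the isocrystal obtained from $H^i_{\rm HK}(X)$. Almost all of these groups vanish.
* **(B2)** We have $H^i(R)\otimes_{B^+_{\rm cr}}B^+_{\rm dR}=L^i$ and $H^i(R/F^rR)=L^i/F^rL^i$, compatibly with the maps from $H^i(R)$.
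* **(B3)** The map $\rho_{\rm cr}$ induces an isomorphism $H^i(R)[1/t]\simeq H^i(V)\otimes B_{\rm cr}$, and by extension of scalars a filtered isomorphism $L^i[1/t]\simeq H^i(V)\otimes B_{\rm dR}$.

By definition, $\mathrm R\Gamma_{\rm syn}(X,r)$ is
$$S_r(R)=\bigl[F^rR\xrightarrow{1-\varphi/p^r}R\bigr]\simeq\bigl[R\xrightarrow{(1-\varphi/p^r,\ {\rm can})}R\oplus R/F^rR\bigr].$$
Fontaine's fundamental exact sequence identifies $S_r(V\otimes B^+_{\rm cr})$ with $V(r)=V\otimes\mathbf Q_pt^r$. The syntomic period map is $\rho_r=S_r(\rho_{\rm cr})$; see [NN, §1.3] for its agreement with the Hyodo–Kato description. Since $\rho_{\rm cr}$ is filtered and $B^+_{\rm cr}$-linear,
$$\rho_{r+1}\circ t=t\circ\rho_r.\tag{3}$$

* **(B4)** For $s$ sufficiently large, $\rho_s$ is a quasi-isomorphism. This is a weak form of [NN, Proposition 4.6].

### Banach–Colmez spaces [Co]

These are certain functors on sympathetic $C$-algebras. They include the constant functors given by finite dimensional $\mathbf Q_p$-vector spaces. Since $C$ is the initial sympathetic algebra, $\mathrm{Hom}(\mathbf Q_p,\mathbb W)=\mathbb W(C)$.

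A space is *connected* if it has no nonzero map to a constant space. The largest constant quotient of $\mathbb W$ is its space of components, and the kernel of this quotient is its identity component.

The map $B^+\to B^+_{\rm dR}$ is the value at $C$ of a map of functors $\mathbb B^+\to\mathbb B^+_{\rm dR}$. We use two basic facts.

* **(C1)** The category $\mathcal{BC}$ is abelian, and $\mathbb W\mapsto\mathbb W(C)$ is exact and faithful. Hence this functor detects exact sequences and quasi-isomorphisms.
* **(C2)** For an isocrystal $\Delta$, the functor $(\Delta\otimes\mathbb B^+)^{\varphi=1}$ lies in $\mathcal{BC}$. For a $B^+_{\rm dR}$-module $T$ of finite length, $T\otimes_{B^+_{\rm dR}}\mathbb B^+_{\rm dR}$ lies in $\mathcal{BC}$ and is connected, being a successive extension of affine lines.

## 3. A resolution of length one

A *triple* $(D,T,\gamma)$ consists of a $B^+$-module $D$ with a semilinear endomorphism $\varphi$, a $B^+_{\rm dR}$-module $T$, and a $B^+$-linear map $\gamma:D\to T$. No finiteness is imposed. Triples are the modules over a triangular matrix ring. They form an abelian category $\mathcal A$ in which exactness is checked on $D$ and $T$.

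The functor $(D,\Lambda)\mapsto(D,D_{\rm dR}/\Lambda,{\rm can})$ identifies $\mathrm{DF}^+$ with the full subcategory of triples such that

* $D$ is a $\varphi$-module;
* $T$ has finite length and is generated by $\gamma(D)$.

These conditions are stable under extensions in $\mathcal A$. By the $3\times3$ lemma, a short sequence in $\mathrm{DF}^+$ is exact if and only if it is exact in $\mathcal A$.

**Lemma 1.** *Every object of $\mathrm{DF}^+$ has projective dimension at most one in $\mathcal A$. For every complex of triples $M=(D,T,\gamma)$,*
$$\mathrm{RHom}_{\mathcal A}(\mathbf 1,M)=\bigl[D\xrightarrow{(1-\varphi,\ \gamma)}D\oplus T\bigr].\tag{4}$$

*Proof.* Let $B^+[\varphi]$ be the twisted polynomial ring, and put
$$P=\bigl(B^+[\varphi],\ B^+_{\rm dR}\otimes_{B^+}B^+[\varphi],\ {\rm can}\bigr),\qquad P'=(0,B^+_{\rm dR},0).$$
These triples represent the exact functors $M\mapsto D$ and $M\mapsto T$, so they are projective.

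Let $(D,\Lambda)\in\mathrm{DF}^+$. Choose a basis $e_1,\dots,e_h$ of $D$ and write $\varphi(e_j)=\sum_ia_{ij}e_i$. The basis defines a surjection $P^h\to(D,D_{\rm dR}/\Lambda)$.

The relations $\varphi e_j-\sum_ia_{ij}e_i$ are monic in $\varphi$. By division with remainder, they freely generate a $B^+[\varphi]$-submodule $I$, and $B^+[\varphi]^h=I\oplus D$ as $B^+$-modules. The second component of $P^h$ is therefore $I_{\rm dR}\oplus D_{\rm dR}$. So the kernel of the surjection is
$$(I,I_{\rm dR})\oplus(0,\Lambda)\simeq P^h\oplus P'^h,$$
which is projective.

For $\mathbf 1$ this gives a resolution $0\to P\oplus P'\to P\to\mathbf 1\to0$, with one generator $e$ and the relations $(1-\varphi)e$ and $\gamma(e)$. Applying $\mathrm{Hom}(-,M)$ gives (4). ∎

**Proposition 2.** *Let $\mathcal E\subset\mathrm{DF}^+$ be a full additive subcategory closed under extensions.*

*(a) The functor $\mathcal D^b(\mathcal E)\to\mathcal D(\mathcal A)$ is fully faithful. Its essential image contains every cohomologically bounded $M$ with all $H^i(M)$ in $\mathcal E$.*

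*(b) For such an $M$ and an exact functor $G$ from $\mathcal E$ to an abelian category, $H^iG(M)\simeq G(H^iM)$, naturally in $M$ and $G$.*

*Proof.* (a) By dévissage, it suffices to compare $\mathrm{Hom}(M,N[n])$ on the two sides for $M,N\in\mathcal E$. These groups vanish for $n<0$ and are Yoneda Ext groups for $n\ge0$ [Kr, Proposition 4.2.11]. They agree for $n=0,1$, because $\mathcal E$ is full and closed under extensions in $\mathcal A$. For $n\ge2$ they vanish in $\mathcal A$ by Lemma 1.

It remains to show that in $\mathcal E$ every product $\beta\alpha$ of two classes of degree one is zero. Let $\alpha\in\mathrm{Ext}^1(M,N)$, and let $\beta$ be the class of $0\to N''\to N'\to N\to0$. Since $\mathrm{Ext}^2_{\mathcal A}(M,N'')=0$, the class $\alpha$ lifts to $\mathrm{Ext}^1_{\mathcal A}(M,N')=\mathrm{Ext}^1_{\mathcal E}(M,N')$. The pullback of $\beta$ to $N'$ is zero, so $\beta\alpha=0$.

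The essential image is therefore a triangulated subcategory. The second assertion follows by induction on the truncation triangles.

(b) By (a), the truncation triangles of $M$ lie in $\mathcal D^b(\mathcal E)$. By induction, $G(\tau_{\le j}M)$ has cohomology in degrees $\le j$, and $G(\tau_{\ge j}M)$ in degrees $\ge j$. Hence $H^iG$ turns both arrows of $M\leftarrow\tau_{\le i}M\to H^i(M)[-i]$ into isomorphisms. ∎

## 4. The inverse limit along Frobenius: proof of Theorem A

For a complex $Y$ of $B^+_{\rm cr}$-modules with a semilinear endomorphism $\varphi$, put
$$Y^{\rm perf}=\mathrm R\varprojlim\nolimits_\varphi Y=\Bigl[\prod_{n\ge0}Y\xrightarrow{(y_n)\mapsto(y_n-\varphi y_{n+1})}\prod_{n\ge0}Y\Bigr].$$
Let $b\in B^+$ act on the $n$-th factors by $\varphi^{-n}(b)$, and let $\varphi$ act factorwise. Then $Y^{\rm perf}$ is a complex of $B^+$-modules with a semilinear endomorphism. The projection $\pi:Y^{\rm perf}\to Y$ to the factor $n=0$ is $B^+$-linear and commutes with $\varphi$. The construction preserves quasi-isomorphisms.

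**Lemma 3.** *(a) For $c\in\mathbf Q_p^\times$, the map $\pi:[Y^{\rm perf}]^{\varphi=c}\to[Y]^{\varphi=c}$ is a quasi-isomorphism.*

*(b) If each $H^i(Y)$ is of the form $\Delta^i\otimes B^+_{\rm cr}$ for an isocrystal $\Delta^i$, then $\pi$ identifies $H^i(Y^{\rm perf})$ with $\Delta^i\otimes B^+$.*

*Proof.* (a) We have $[Y^{\rm perf}]^{\varphi=c}=\mathrm R\varprojlim_\varphi[Y]^{\varphi=c}$. On $[Y]^{\varphi=c}$ the map $\varphi$ is homotopic to $c$. So all transition maps in this tower are quasi-isomorphisms.

(b) Let $H=\Delta\otimes B^+_{\rm cr}$. By (P1), $\varphi$ is a continuous endomorphism of the Banach space $H$, and its image contains the dense subspace $\Delta\otimes A_{\inf}[1/p]$. A tower of Banach spaces whose transition maps have dense images has vanishing $\varprojlim^1$, by the topological Mittag-Leffler theorem [EGA, 0.13.2.4]. Since $\varphi$ is injective,
$$\varprojlim\nolimits_\varphi H=\bigcap_n\varphi^n(H)=\bigcap_n\Delta\otimes\varphi^n(B^+_{\rm cr})=\Delta\otimes B^+.$$
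The Milnor exact sequence now gives the claim. ∎

**Proof of Theorem A.** By (P1), $R/F^rR$ is a complex of $B^+_{\rm dR}$-modules. Define the complex of triples
$$M_r=\bigl((R^{\rm perf},\varphi/p^r),\ R/F^rR,\ {\rm can}\circ\pi\bigr).$$
By (B1), (B2) and Lemma 3(b), $H^i(M_r)=H^i_{\rm DF}(X,r)$, and almost all of these objects vanish.

By Proposition 2(a), $M_r$ comes from an object of $\mathcal D^b(\mathrm{DF}^+)$. Full faithfulness makes this lift unique up to unique isomorphism and functorial in $X$. We call it $\mathrm R\Gamma_{\rm DF}(X,r)$. Full faithfulness, formula (4) and Lemma 3(a) give, in turn,
$$
\begin{aligned}
\mathrm{RHom}_+(\mathbf 1,\mathrm R\Gamma_{\rm DF}(X,r))&\simeq\mathrm{RHom}_{\mathcal A}(\mathbf 1,M_r)\\
&=\bigl[R^{\rm perf}\to R^{\rm perf}\oplus R/F^rR\bigr]\\
&\simeq S_r(R).\qquad∎
\end{aligned}
$$

## 5. Multiplication by $t$: proof of Theorem B

### The complex and the exact sequences

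Let $\mathcal E\subset\mathrm{DF}^+$ be the full subcategory of pairs $(D,\Lambda)$ with $D\simeq\Delta\otimes B^+$ for some isocrystal $\Delta$. Apply Lemma 3 to $Y=\Delta\otimes B^+_{\rm cr}$. Together with (P2), it shows that
$$1-\varphi\ \text{ is surjective on }\ \Delta\otimes B^+.\tag{5}$$
An extension of $\varphi$-modules $0\to D'\to D\to D''\to0$ splits $B^+$-linearly. The obstruction to a $\varphi$-equivariant splitting lies in the cokernel of $1-\varphi$ on $\mathrm{Hom}_{B^+}(D'',D')$. By (5), it vanishes when $D'$ and $D''$ come from isocrystals. Thus $\mathcal E$ is closed under extensions, and Proposition 2 lets us regard $M_r$ as an object of $\mathcal D^b(\mathcal E)$.

For $M=(D,T,\gamma)\in\mathcal E$ put
$$\mathbb U(M)=(D\otimes_{B^+}\mathbb B^+)^{\varphi=1},\qquad\mathbb T(M)=T\otimes_{B^+_{\rm dR}}\mathbb B^+_{\rm dR}.$$
By (C2), these are functors from $\mathcal E$ to $\mathcal{BC}$. They are exact on $C$-points by (5), hence exact by (C1). Applied termwise, they define a triangulated functor
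$$\mathbb S=[\mathbb U\xrightarrow{\gamma}\mathbb T]:\mathcal D^b(\mathcal E)\to\mathcal D^b(\mathcal{BC}).$$
Set $\mathbb R\Gamma_{\rm syn}(X,r)=\mathbb S_r=\mathbb S(M_r)$.

For a bounded complex in $\mathcal E$, the map $D^{\varphi=1}\to[D]^{\varphi=1}$ is a quasi-isomorphism by (5). So, by Lemma 3(a), the triangle $\mathbb S_r\to\mathbb U(M_r)\to\mathbb T(M_r)$ has as its $C$-points the triangle
$$S_r(R)\to[R]^{\varphi=p^r}\to R/F^rR,$$
which defines the fundamental sequence (1). With (C1), this proves part 1.

By Proposition 2(b), the long exact sequence in $\mathcal{BC}$ reads
$$\cdots\to\mathbb T(H^{i-1}M_r)\to H^i\mathbb S_r\to\mathbb U(H^iM_r)\xrightarrow{\gamma_i}\mathbb T(H^iM_r)\to\cdots.$$
This lifts (1). It breaks into short exact sequences
$$0\to\operatorname{coker}\gamma_{i-1}\to H^i\mathbb S_r\to\ker\gamma_i\to0.\tag{6}$$
By Proposition 2(a), (4) and (5), the $C$-points of $\ker\gamma_i$ and $\operatorname{coker}\gamma_i$ are $H^0_+(H^iM_r)$ and $H^1_+(H^iM_r)$. So (6) lifts (2), which proves part 2.

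### The period map

Represent $V$ by a bounded complex of finite dimensional vector spaces, and view it as a complex of constant objects of $\mathcal{BC}$. Constant objects are projective, because $\mathrm{Hom}(\mathbf Q_p,-)$ is the exact functor of $C$-points. Hence, for every $\mathbb W\in\mathcal D^b(\mathcal{BC})$,
$$\mathrm{Hom}_{\mathcal D^b(\mathcal{BC})}(V(s),\mathbb W)=\mathrm{Hom}_{\mathcal D(\mathbf Q_p)}(V(s),\mathbb W(C)).\tag{7}$$
Take $s\ge r$ large enough for (B4). By (7), the map $\rho_s^{-1}$ has a unique lift $a_s:V(s)\to\mathbb S_s$. By (C1), $a_s$ is an isomorphism.

Since $\varphi(t)=pt$ and $tF^rR\subset F^{r+1}R$, multiplication by $t$ is a morphism of complexes of triples $M_r\to M_{r+1}$. By full faithfulness it is a morphism in $\mathcal D^b(\mathcal E)$, so it induces $t:\mathbb S_r\to\mathbb S_{r+1}$. Define
$$\tilde\rho_r:\ \mathbb S_r\xrightarrow{\ t^{s-r}\ }\mathbb S_s\xrightarrow{\ a_s^{-1}\ }V(s)\xrightarrow{\ t^{r-s}\ }V(r).$$
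By (3), this map induces $\rho_r$ on $C$-points.

By (3) and (7), $t\,a_s=a_{s+1}\,t$, so $\tilde\rho_r$ does not depend on $s$. Rescaling $t$ does not change it either. It is natural in $X$ because, by (7), $a_s$ is natural. Finally, (7) forces any lift of $\rho_s$ to equal $a_s^{-1}$. So $(\tilde\rho_r)_r$ is the only family of lifts that commutes with $t$.

### The image and the components

We claim that the kernel of $H^i(\tilde\rho_r)$ is the subobject $\operatorname{coker}\gamma_{i-1}$ in (6).

This subobject is a quotient of $\mathbb T(H^{i-1}M_r)$, so it is connected by (C2). It therefore maps to zero in the constant space $H^i(V(r))$.

The reverse inclusion can be checked on $C$-points. Suppose $x\in H^i_{\rm syn}(X,r)$ and $\rho_r(x)=0$. By (3) and (B4), $t^{s-r}x=0$. Hence the image of $x$ in $(D^i)^{\varphi=p^r}$ is killed by $t^{s-r}$. Since $D^i$ is free over the domain $B^+$, this image is zero. This proves the claim.

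It follows that $H^i(\tilde\rho_r)$ identifies $\ker\gamma_i$ with its image, which completes part 3. In particular, $\ker\gamma_i$ is a subobject of a constant space, so it is constant by (C1). Thus (6) exhibits $H^i\mathbb S_r$ as an extension of a constant space by a connected one. Every map from $H^i\mathbb S_r$ to a constant space factors through this constant quotient, which proves part 4. ∎

## 6. Proofs of two standard facts

**Proof of (P2).** By Dieudonné–Manin, $\Delta$ has a basis with $\varphi^he_j=p^{d_j}e_j$ for some $h\ge1$. Since $1-\varphi$ divides $1-\varphi^h$, it suffices to show that $1-\psi$ is surjective on $B^+_{\rm cr}$, where $\psi=p^d\varphi^h$ and $d\in\mathbf Z$.

Every element of $A_{\rm cr}$ has the form $a+y$, where $a\in A_{\inf}$ and $y=\sum_{m\ge1}a_m[p^\flat]^m/m!$ with $a_m\to0$ in $A_{\inf}$. Since $(p^n)!$ divides $(mp^n)!/m!$, we have $\varphi^n(y)\in(p^n)!\,A_{\rm cr}$. Hence $\sum_{n\ge0}\psi^ny$ converges to a preimage of $y$.

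A preimage of $a$ is $\sum_{n\ge0}\psi^na$ if $d>0$, and $-\sum_{n\ge1}\psi^{-n}a$ if $d<0$. If $d=0$, solve $x-x^{p^h}=\bar a$ in $A_{\inf}/p=\mathcal O_{C^\flat}$ and conclude by successive approximation. ∎

**Proof of (B4).** Choose $s\ge0$ with $F^{s+1}H^i_{\rm dR}(X)=0$ for all $i$. Fix $i$ and put $H=H^i(R)$ and $L=L^i$. By the choice of $s$, we have $F^s(L[1/t])=F^sL$.

Tensor the fundamental exact sequence
$$0\to\mathbf Q_pt^s\to B_{\rm cr}^{\varphi=p^s}\to B_{\rm dR}/F^s\to0$$
with $H^i(V)$ and apply (B3). This gives
$$0\to H^i(V)(s)\to H[1/t]^{\varphi=p^s}\to L[1/t]/F^sL\to0.$$
Let $x=\sum b_je_j$ be an element of the middle term that lies in $L$, where $(e_j)$ is a basis of $\Delta^i$. For every $n\ge0$ we have $\varphi^nx=p^{ns}x\in L$, and $(\varphi^ne_j)$ is a basis of $L$. Hence $\varphi^n(b_j)\in B^+_{\rm dR}$ for all $n\ge0$.

By [Fo, Théorème 5.3.7(i)], any $b\in B_{\rm cr}$ with this property satisfies $\varphi^2(b)\in B^+_{\rm cr}$. So $x=p^{-2s}\varphi^2x$ lies in $H$. Restricting the last sequence to $L/F^sL$ therefore gives an exact sequence
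$$0\to H^i(V)(s)\to H^{\varphi=p^s}\to L/F^sL\to0.$$
By (P2), (B1) and (B2), its last map is the map on $H^i$ induced by $[R]^{\varphi=p^s}\to R/F^sR$. Since this holds for every $i$, the map $\rho_{\rm cr}$ identifies $H^iS_s(R)$ with $H^i(V)(s)$. ∎
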